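# Mixing under monotone censoring: the conjectured density dependence, via a directed entropy inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $A\subseteq\{0,1\}^n$ be an increasing set of density $a$. We prove that the lazy random walk censored to $A$ mixes in $O(a^{-1}n\log n)$ steps. This is the conjectured dependence on the density. The best previous bound, due to Chen and Peres, is $O(a^{-1}\log(\mathrm e/a)\,n\log n)$. Our result extends to attractive spin systems under a Dobrushin condition, including high-temperature ferromagnetic Ising models. The main tool is a dimension-free directed entropy inequality on order-convex sets. It also answers, at high temperature, a question of Ding and Mossel on monotonicity testing under Ising measures.

## 1. Introduction

Give $\Omega=\{0,1\}^n$ the coordinatewise order. Let $\mu$ be a probability measure on $\Omega$ with full support. Let $A$ be a nonempty increasing set, and put
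$$a=\mu(A),\qquad \pi=\mu(\cdot\mid A).$$
The *censored chain* picks a uniformly random coordinate, resamples it from its $\mu$-conditional law given the other coordinates, and rejects the move if it leaves $A$. The chain is reversible with respect to $\pi$. Let $t_{\rm mix}$ be the first time its total variation distance from $\pi$ is at most $1/4$ from every starting point.

### Previous results

The following results are for uniform $\mu$.

| Source | Bound on $t_{\rm mix}$ |
|---|---|
| Ding and Mossel [DM], 2014 | $O(a^{-2}n^3)$ |
| Fei and Ferreira Pinto Jr. [FF], 2025; see also [CSY] | $O(a^{-1}n^2)$ |
| Chen [C], 2026 | $C_a\,n\log(\mathrm en)$ |
| Peres, appendix to [C] | $13\,a^{-1}\log(\mathrm e/a)\,n\log(\mathrm en)$ |

Chen's theorem answered Ding and Mossel's question about sets of constant density. As stated in [C], the conjectured dependence on the density is $a^{-1}$, and Peres's bound misses it by a logarithmic factor.

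An ordinary log-Sobolev inequality cannot give such bounds. Santos, Tripathi and Youssef [STY] showed that the log-Sobolev time can have order $n^2$ even at constant density.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for uniform $\mu$ and every nonempty increasing set $A\subseteq\{0,1\}^n$,
$$t_{\rm mix}\le C\,a^{-1}\,n\log(\mathrm en).$$

The factor $n\log n$ is needed when $A=\Omega$. The factor $a^{-1}$ cannot be replaced by $a^{-1+\eta}$ for any $\eta>0$: when $n=2m$, a union of two subcubes of codimension $m$ has $a\asymp2^{-m}$ and $t_{\rm mix}\ge2^{m-4}$ [DM, Example 1.3].

We prove Theorem 1 for interacting measures as well. Write $x^{i\to b}$ for $x$ with coordinate $i$ set to $b$, and define
$$\ell_i(x)=\log\frac{\mu(x^{i\to1})}{\mu(x^{i\to0})},\qquad
R_{ij}=\tanh\Big(\tfrac14\max_x\big|\ell_i(x^{j\to1})-\ell_i(x^{j\to0})\big|\Big).$$
The matrix $R$ is symmetric and nonnegative. Throughout, we assume that its spectral norm satisfies
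$$\rho:=\|R\|_{2\to2}<1,\qquad\text{and we put}\quad\kappa=(1-\rho)^2.$$
Call $\mu$ *attractive* if every $\ell_i$ is increasing. The words increasing and decreasing are always meant weakly.

Product measures are attractive and have $\kappa=1$. The Ising model
$$\mu(x)\propto\exp\Big(\sum_{i<j}J_{ij}s_is_j+\sum_ih_is_i\Big),\qquad s_i=2x_i-1,$$
has $R_{ij}=\tanh|J_{ij}|$, and is attractive when all $J_{ij}\ge0$.

**Theorem 2.** Let $\mu$ be attractive with $\rho<1$. Put $L=\log\big(\mathrm en\log(\mathrm e/\mu_{\min})\big)$, where $\mu_{\min}=\min_x\mu(x)$. For every nonempty increasing $A$, the censored chain has spectral gap at least $\kappa a/(8n)$, and
$$t_{\rm mix}\le C\,\frac{nL}{\kappa a}$$
for an absolute constant $C$.

For uniform $\mu$ we have $\kappa=1$ and $L\le2\log(\mathrm en)$, so Theorem 1 follows. Theorem 2 also gives $O(a^{-1}n\log n)$ mixing for the Curie–Weiss model ($J_{ij}=\beta/n$, $h=0$) at every fixed $\beta<1$. The same holds for ferromagnetic Ising models with bounded fields on graphs of maximum degree $\Delta$, at fixed inverse temperature $\beta$ with $\Delta\tanh\beta<1$.

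Ding and Mossel posed a second question. For $S\subseteq\Omega$, define
$$\varepsilon(S)=\min_{U\text{ increasing}}\mu(S\triangle U),\qquad
\delta(S)=\frac1n\sum_{\substack{\text{edges }x<y\\x\in S,\ y\notin S}}\mu(x).$$
For uniform $\mu$, one has $\delta(S)\ge\varepsilon(S)/n$ [GGLRS]. Question 1.2 of [DM] asks under what assumptions a ferromagnetic Ising model satisfies $\delta(S)\ge(\varepsilon(S)/n)^{O(1)}$ for all $S$. Ding and Mossel showed that this fails for the Curie–Weiss model at low temperature, $\beta>1$.

**Theorem 3.** If $\rho<1$, then $\delta(S)\ge\kappa\,\varepsilon(S)/(4n)$ for every $S\subseteq\Omega$. Attractiveness is not needed.

For the Curie–Weiss model, $\rho=(n-1)\tanh(\beta/n)$. If $\beta\le1$, then $\kappa\ge n^{-2}$. Since $\varepsilon(S)\le1/2$, Theorem 3 then gives $\delta(S)\ge(\varepsilon(S)/n)^3$. So for this model the polynomial inequality holds exactly when $\beta\le1$. In particular, the threshold $1$ in our hypothesis on $\rho$ cannot be raised.

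### Method and credit

Our argument in Section 2 resembles the method of Black, Chakrabarty and Seshadhri [BCS] for proving directed isoperimetric inequalities. They split an extremal monotone matching into disjoint "good portions" of the poset [BCS, Lemma 2.9]. Inside each portion they use an induction in the style of Lehman and Ron [LR]. It rests on the fact that the available edge directions vary monotonically within a portion [BCS, Claim 4.1].

Our argument never sorts function values, which lets us use it without a product measure. Lemmas 5 and 6 parallel the two steps of [BCS]. They lead to a directed entropy inequality, Theorem 4.

Several other ingredients have precedents:

- The greedy decomposition in Lemma 5 is classical in isotonic regression [BBBB].
- Differentiating entropy twice in an external field is the basic computation of stochastic localization [EKZ, CE].
- Undirected entropy inequalities under weak dependence appear in [CMT, M].
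- The spectral gap argument follows [DM, FF] in combining directed isoperimetry with FKG.
- Occupation times of increasing sets are also used in [C].

## 2. A directed entropy inequality

A set $K\subseteq\Omega$ is *convex* if $x\le z\le y$ and $x,y\in K$ imply $z\in K$. Increasing sets are convex. A *down-set of $K$* is a subset closed downward within $K$, and up-sets are defined similarly. Down-sets and up-sets of a convex set are convex.

Put
$$d(r,s)=r\log(r/s)-r+s\ge0\qquad(r,s>0).$$
Fix a nonempty convex set $K$ and a function $f:K\to(0,\infty)$. For weights $m\ge0$ and $B\subseteq K$, define
$$(mf)(B)=\sum_{x\in B}m(x)f(x),\qquad f_B=\frac{(mf)(B)}{m(B)},$$
$$H_m(B)=\sum_Bm\,f\log\frac f{f_B}=\min_{s>0}\sum_Bm\,d(f,s).$$
Set $H_m(B)=0$ when $m(B)=0$. Then $H_m(B)$ is continuous and homogeneous of degree one in $m$.

Call a cube edge $e=\{x,y\}$ with $x<y$ *rising* if $f(y)>f(x)$. Define
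$$H_m^+(B)=\sum_{\text{rising }e\subseteq B}H_m(e).$$

**Theorem 4.** If $\rho<1$, there is a decreasing function $u:K\to[\min f,\max f]$ such that
$$\sum_K\mu\,d(f,u)\le\kappa^{-1}H_\mu^+(K).$$

For uniform $\mu$ and $K=\Omega$, the two-point log-Sobolev inequality [G] turns this into
$$\min_{u\text{ decreasing}}\mathbb E_\mu\,d(f,u)\le\frac12\sum_i\mathbb E_\mu\Big(\sqrt{f(x^{i\to1})}-\sqrt{f(x^{i\to0})}\Big)_+^2.$$
This is a directed log-Sobolev inequality of the kind asked for in [FF].

### 2.1 Good portions

Call $B$ *good for $m$* if
$$m(B)\,(mf)(D)\le m(D)\,(mf)(B)\qquad\text{for every down-set }D\text{ of }B.$$
Informally, the mass $mf$ on $B$ can be fractionally matched downward to the mass $f_B\,m$. Call $B$ *strictly good* if $m>0$ on $B$ and the inequality is strict whenever $\emptyset\ne D\ne B$.

An increasing function on $B$ is a constant minus a nonnegative combination of indicators of down-sets. Hence, if $B$ is good and $m(B)>0$,
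$$\sum_Bm\,(f-f_B)\,\varphi\ge0\qquad\text{for every increasing }\varphi:B\to\mathbb R.\tag{1}$$
The inequality is strict if $B$ is strictly good and $\varphi$ is nonconstant.

**Lemma 5.** The set $K$ has a partition into convex sets $B_1,\dots,B_l$, each good for $\mu$, such that the function equal to $f_{B_j}$ on $B_j$ is decreasing on $K$.

*Proof.* All averages are taken under $\mu$. Let $B_j$ maximize the average of $f$ among the nonempty down-sets of $K\setminus(B_1\cup\dots\cup B_{j-1})$.

Each remainder is an up-set of $K$, so each $B_j$ is convex. Every nonempty down-set of $B_j$ was a candidate at step $j$, so $B_j$ is good. The set $B_j\cup B_{j+1}$ was also a candidate, so $f_{B_{j+1}}\le f_{B_j}$. Since each $B_1\cup\dots\cup B_j$ is a down-set of $K$, the stated function is decreasing. ∎

### 2.2 Counting by direction

For $\theta\in[0,1]^n$, define
$$m_\theta(x)=\mu(x)\prod_i\big(\theta_ix_i+(1-\theta_i)(1-x_i)\big).$$
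Let $\sigma(s)=1/(1+\mathrm e^{-s})$. For $t\ge0$ we have $\sup_s(\sigma(s+t)-\sigma(s))=\tanh(t/4)$. Changing one coordinate at a time therefore gives, for every real $h$,
$$|\sigma(\ell_i(x)+h)-\sigma(\ell_i(y)+h)|\le\sum_jR_{ij}|x_j-y_j|.\tag{2}$$

Suppose $m=m_\theta$ is positive on $B$. For nonempty $Z\subseteq B$, put
$$c_i(Z)=\sum_{x\in Z}m(x)(f(x)-f_Z)\,x_i.$$
If $e=\{x<y\}$ is an edge in direction $i$, then
$$c_i(e)=\frac{m(x)m(y)}{m(x)+m(y)}\,(f(y)-f(x)).$$
For an edge in any other direction, $c_i(e)=0$. Define vectors $c,b\in\mathbb R^n$ by
$$c_i=c_i(B),\qquad b_i=\sum_{\text{rising }e\subseteq B}c_i(e).$$

**Lemma 6.** If $B$ is nonempty, convex and good for $m=m_\theta$, and $m>0$ on $B$, then $0\le c\le Rc+b$ coordinatewise.

*Proof.* Inequality (1) gives $c\ge0$, and clearly $b\ge0$. If coordinate $i$ is constant on $B$, then $c_i=0$ and there is nothing more to prove for $i$.

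Otherwise $0<\theta_i<1$. Partition $B$ into
$$B_-=\{x\in B:x^{i\to0}\notin B\},\qquad B_+=\{x\in B:x^{i\to1}\notin B\},$$
and the remainder $B_0$. The set $B_0$ is the disjoint union of the direction-$i$ edges of $B$.

The set $B_-$ is a down-set of $B$. Indeed, suppose $x\le y$ lie in $B$ and $x^{i\to0}\in B$. Then $x^{i\to0}\le y^{i\to0}\le y$, so $y^{i\to0}\in B$ by convexity. Symmetrically, $B_+$ is an up-set of $B$.

Let $r(x)$ be the conditional mean of $x_i$ given the other coordinates, under $m$ restricted to $B$. Thus $r=1$ on $B_-$, $r=0$ on $B_+$, and
$$r(x)=\sigma\Big(\ell_i(x)+\log\frac{\theta_i}{1-\theta_i}\Big)\quad\text{on }B_0.$$

We claim that $\varphi(x)=\sum_jR_{ij}x_j-r(x)$ is increasing on $B$. Let $x\le y$ lie in $B$. If $x\in B_-$ or $y\in B_+$, then $r(y)\le r(x)$, which suffices. Otherwise both points lie in $B_0$, because $B_-$ is a down-set and $B_+$ is an up-set. In that case (2) applies.

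Using this $\varphi$ in (1) gives
$$\sum_Bm(f-f_B)\,r\le(Rc)_i.$$
The function $x_i-r(x)$ vanishes outside $B_0$ and has $m$-mean zero on every direction-$i$ edge of $B$. Therefore
$$\sum_Bm(f-f_B)(x_i-r)=\sum_{e\subseteq B}c_i(e)\le b_i.$$
Adding the last two displays gives $c_i\le(Rc)_i+b_i$. ∎

### 2.3 A maximum principle

**Lemma 7.** If $B\subseteq K$ is convex and good for $m_\theta$, then $\kappa H_{m_\theta}(B)\le H^+_{m_\theta}(B)$.

*Proof.* Fix $0<k<\kappa$ and set
$$Q(B,\theta)=kH_{m_\theta}(B)-H^+_{m_\theta}(B).$$
It suffices to show that $Q(B,\theta)\le0$ whenever $B$ is convex and good for $m_\theta$.

Suppose not. Choose $B$ of minimum size among the sets that give a counterexample for some $\theta$. The set of $\theta\in[0,1]^n$ for which $B$ is good is compact. Choose $\theta$ in this set to maximize $Q(B,\theta)$, and write $m=m_\theta$. Since $Q(B,\theta)>0$, we have $|B|\ge2$.

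*Step 1: $m>0$ on $B$.* The support of $m$ is a subcube, so its intersection $B'$ with $B$ is convex. Every down-set of $B'$ is the intersection of $B'$ with a down-set of $B$, so $B'$ is good. An edge with a zero-weight endpoint has zero entropy, so $Q(B',\theta)=Q(B,\theta)$. By minimality, $B'=B$.

*Step 2: $B$ is strictly good.* Otherwise some nonempty proper down-set $D$ has $f_D=f_B$. Then $U=B\setminus D$ also has $f_U=f_B$. Both $D$ and $U$ are convex.

The set $D$ is good because its down-sets are down-sets of $B$. The set $U$ is good because, for every down-set $D'$ of $U$, the union $D\cup D'$ is a down-set of $B$. Moreover,
$$H_m(B)=H_m(D)+H_m(U),\qquad H_m^+(B)\ge H_m^+(D)+H_m^+(U).$$
By minimality, $Q(B,\theta)\le Q(D,\theta)+Q(U,\theta)\le0$, a contradiction.

*Step 3: second derivatives.* Let $i$ be a coordinate that is nonconstant on $B$. By Step 1, $0<\theta_i<1$. By Step 2, $B$ remains good under small changes of $\theta_i$. Maximality therefore gives $\partial_i^2Q\le0$, where $\partial_i=\partial/\partial\theta_i$.

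For nonempty $Z\subseteq B$, write $M=m(Z)$ and $N=(mf)(Z)$. Then
$$H_m(Z)=\sum_Zmf\log f-N\log(N/M).$$
The weights are affine in $\theta_i$, with
$$\partial_im(x)=m(x)\frac{x_i-\theta_i}{\theta_i(1-\theta_i)}.$$
Consequently,
$$\partial_i^2H_m(Z)=-\frac{(\partial_iN-f_Z\,\partial_iM)^2}{N}
=-\frac{c_i(Z)^2}{\theta_i^2(1-\theta_i)^2\,(mf)(Z)}.$$
So $\partial_i^2Q\le0$ says that
$$\sum_{\text{rising }e\subseteq B}\frac{c_i(e)^2}{(mf)(e)}\le k\,\frac{c_i^2}{(mf)(B)}.$$
Only direction-$i$ edges contribute, and these are disjoint. Cauchy–Schwarz now gives $b_i^2\le kc_i^2$. For a coordinate that is constant on $B$, we have $b_i=c_i=0$.

By Lemma 6,
$$\|c\|_2\le\rho\|c\|_2+\|b\|_2\le(\rho+\sqrt k)\|c\|_2.$$
Since $\rho+\sqrt k<1$, this forces $c=0$. But some coordinate $i$ is nonconstant on $B$, and the strict form of (1) gives $c_i>0$. This is a contradiction. ∎

*Proof of Theorem 4.* Take the partition and the decreasing function $u$ from Lemma 5. Apply Lemma 7 with $\theta=(\frac12,\dots,\frac12)$, for which $m_\theta=2^{-n}\mu$. Then
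$$\sum_K\mu\,d(f,u)=\sum_jH_\mu(B_j)\le\kappa^{-1}\sum_jH_\mu^+(B_j)\le\kappa^{-1}H_\mu^+(K).\qquad∎$$

### 2.4 Two consequences

**Corollary 8.** Suppose $W:K\to(0,\infty)$ satisfies $\sum_D\mu W\le\mu(D)$ for every down-set $D$ of $K$. Then
$$\sum_K\mu f\log W\le\kappa^{-1}H_\mu^+(K).$$

*Proof.* Take $u$ from Theorem 4. The inequality $d(f,uW)\ge0$ rearranges to
$$f\log W\le d(f,u)+u(W-1).$$
Since $u$ is a nonnegative combination of indicators of down-sets, $\sum_K\mu\,u(W-1)\le0$. ∎

For an edge $e=\{x<y\}$, put
$$w_e=\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)},\qquad\nabla_eg=g(y)-g(x).$$

**Corollary 9.** For every $g:K\to\mathbb R$ there are a decreasing function $v$ and an increasing function $u$ on $K$ such that
$$\sum_K\mu(g-v)^2\le\frac1\kappa\sum_{e\subseteq K}w_e(\nabla_eg)_+^2,\qquad
\sum_K\mu(g-u)^2\le\frac1\kappa\sum_{e\subseteq K}w_e(-\nabla_eg)_+^2.$$

*Proof.* Apply Theorem 4 to $f=1+sg$ for small $s>0$. The resulting function has the form $1+sv_s$, where $v_s$ is decreasing with values in $[\min g,\max g]$. Taylor expansion gives
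$$d(1+sg,1+sv_s)=\tfrac{s^2}2(g-v_s)^2+O(s^3),\qquad H_\mu(e)=\tfrac{s^2}2w_e(\nabla_eg)^2+O(s^3).$$
Divide by $s^2/2$ and let $s\to0$ along a sequence on which $v_s$ converges. This proves the first inequality. Apply it to $-g$ for the second. ∎

*Proof of Theorem 3.* Use Corollary 9 with $K=\Omega$ and $g=\mathbf 1_S$. The set $\{u>1/2\}$ is increasing, and $w_e\le\mu(x)$. Hence
$$\varepsilon(S)\le4\sum_\Omega\mu(\mathbf 1_S-u)^2\le\frac{4n}\kappa\,\delta(S).\qquad∎$$

## 3. The spectral gap

From now on $\mu$ is attractive. Then $\log\mu$ is supermodular, so the FKG inequality [FKG] gives $\mu(U\cap V)\ge\mu(U)\mu(V)$ for all increasing sets $U,V$. Up-sets of $A$ are increasing in $\Omega$, so
$$\pi(U\cap V)\ge a\,\pi(U)\pi(V)\qquad\text{for all up-sets }U,V\text{ of }A.\tag{3}$$

Let $\Pi_i$ be conditional expectation under $\pi$ given all coordinates except $i$. It averages over each direction-$i$ edge inside $A$ and leaves the values at the remaining points unchanged. The transition operator of the censored chain is
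$$P=\frac1n\sum_i\Pi_i.$$
Thus $P$ is self-adjoint and positive semidefinite on $L^2(\pi)$, and
$$\mathcal E(g):=n\langle g,(I-P)g\rangle_\pi=\frac1a\sum_{e\subseteq A}w_e(\nabla_eg)^2.$$

**Lemma 10.** For every $g:A\to\mathbb R$, we have $\mathcal E(g)\ge\frac{\kappa a}8\operatorname{Var}_\pi g$.

*Proof.* Norms are in $L^2(\pi)$. Take $u,v$ from Corollary 9 with $K=A$, and put $\eta=\|g-u\|+\|g-v\|$. Then $\eta^2\le2\mathcal E(g)/\kappa$.

Let $X,X'$ be independent with law $\pi$. The sets $\{u>t\}$ and $\{v<s\}$ are up-sets of $A$. Integrating (3), using the identity
$$(y-z)_+^2=2\iint_{s<t}\mathbf 1_{\{y>t\}}\mathbf 1_{\{z<s\}}\,ds\,dt,$$
gives
$$\eta^2\ge\|u-v\|^2\ge a\,\mathbb E\big(u(X)-v(X')\big)_+^2.$$
Also $\mathbb E(g(X)-g(X'))_+^2=\operatorname{Var}_\pi g$. By the triangle inequality,
$$\eta\ge\sqrt a\,\big(\sqrt{\operatorname{Var}_\pi g}-\eta\big).$$
Hence $\eta^2\ge\frac a4\operatorname{Var}_\pi g$, and the lemma follows. ∎

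This proves the spectral gap bound in Theorem 2. Taking $A=\Omega$ shows that the uncensored chain has gap at least $\kappa/(8n)$.

## 4. The mixing time

Fix a starting point $X_0=x_0\in A$, and let $F_t$ be the density of $X_t$ with respect to $\pi$. By reversibility, $F_{t+1}=PF_t$.

We couple $X_t$ so that it lies above a stationary uncensored chain $Y_t$. On the event $Y_t\in A$, this coupling is a downward matching inside $A$. Corollary 8 converts that matching into a decrease of a potential function of $F_t$.

### 4.1 The coupling

Start $Y_0$ with law $\mu$, and write $p_i=\sigma(\ell_i)$. At each step, both chains use the same coordinate $i$ and the same uniform variable $\xi\in[0,1]$. A chain at $x$ proposes the new value $\mathbf 1\{\xi\le p_i(x)\}$. The chain $Y$ always accepts.

The function $p_i$ is increasing, and $X$ rejects only downward moves. Therefore the relation $Y_t\le X_t$ persists once it holds.

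Let $z_t(i)=\mathbb P(Y_t(i)>X_t(i))$. By attractiveness and (2),
$$(p_i(y)-p_i(x))_+\le p_i(y)-p_i(x\wedge y)\le\sum_jR_{ij}\mathbf 1\{y_j>x_j\}.$$
It follows that
$$z_{t+1}\le\Big(1-\frac1n\Big)z_t+\frac1nRz_t,$$
and hence
$$\mathbb P(Y_t\not\le X_t)\le\sqrt n\,\|z_t\|_2\le n\,\mathrm e^{-(1-\rho)t/n}.$$
Define
$$t_0=\Big\lceil\frac{n\log(8n)}{1-\rho}\Big\rceil,\qquad\mathcal C=\{Y_{t_0}\le X_{t_0}\}.$$
Then $\mathbb P(\mathcal C^c)\le1/8$.

Any two points of $A$ are joined within $A$ by a path of length at most $2n$ through the all-ones point. Holding probabilities are positive and $t_0\ge2n$. Thus $F_t>0$ on $A$ for all $t\ge t_0$.

### 4.2 A potential of logarithmic size

For $r>0$, define
$$\lambda(r)=\log(\mathrm e^2+r),\qquad\gamma(r)=\frac r{\lambda(r)},\qquad\Phi(r)=r\int_1^r\frac{ds}{s\lambda(s)}.$$
Extend $\Phi$ continuously by $\Phi(0)=0$. Direct differentiation gives
$$\gamma'(r)=\frac1{\lambda(r)}-\frac r{(\mathrm e^2+r)\lambda(r)^2}>0,\qquad\Phi''(r)=\frac{\gamma'(r)}r.$$
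So $\Phi$ is convex, and $\Phi(1)=0$. By Jensen's inequality,
$$V_t:=\mathbb E_\pi\Phi(F_t)$$
is nonnegative and nonincreasing in $t$.

For $s\ge1$ we have $\lambda(s)\ge\max(2,\log s)\ge\frac23(1+\log s)$. Therefore
$$V_0=\int_1^{1/\pi(x_0)}\frac{ds}{s\lambda(s)}\le\frac32\log\log\frac{\mathrm e}{\mu_{\min}}\le2L.\tag{4}$$

**Lemma 11.** Let $t\ge t_0$ and $f=\gamma(F_t)$. Then $H_\pi^+(A)\le n(V_t-V_{t+1})$.

*Proof.* We first show that, for all $r,s>0$,
$$d(\gamma(r),\gamma(s))\le\Phi(r)-\Phi(s)-\Phi'(s)(r-s).\tag{5}$$
Both sides vanish at $s=r$. The derivative in $s$ of the right side minus the left side is
$$\gamma'(s)\Big(\frac{\gamma(r)}{\gamma(s)}-\frac rs\Big)=\gamma'(s)\,\frac rs\Big(\frac{\lambda(s)}{\lambda(r)}-1\Big).$$
This has the sign of $s-r$, which proves (5).

Write $F=F_t$, and let $F_e$ be the $\pi$-average of $F$ on an edge $e\subseteq A$. By the variational formula for $H_\pi(e)$ and (5),
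$$H_\pi(e)\le\sum_{x\in e}\pi(x)\,d\big(\gamma(F(x)),\gamma(F_e)\big)\le\sum_{x\in e}\pi(x)\big(\Phi(F(x))-\Phi(F_e)\big).$$
Summing over all edges of $A$ and using the convexity of $\Phi$ gives
$$H_\pi^+(A)\le\sum_i\mathbb E_\pi\big[\Phi(F)-\Phi(\Pi_iF)\big]\le n\,\mathbb E_\pi\big[\Phi(F)-\Phi(PF)\big].\qquad∎$$

Define the random variables
$$I_t=\mathbf 1\{Y_t\in A,\ Y_t\le X_t\},\qquad\omega_t=\frac1{\lambda(F_t(X_t))}\in\big(0,\tfrac12\big].$$

**Lemma 12.** For $t\ge t_0$,
$$\mathbb EI_t-\mathbb E\big[(2I_t+a)\,\omega_t\big]\le\frac n\kappa(V_t-V_{t+1}).$$

*Proof.* Write $F=F_t$ and $q(x)=\mathbb E[I_t\mid X_t=x]$. Let $D$ be a down-set of $A$. If $X_t\in D$ and $I_t=1$, then $Y_t\in D$. Hence
$$\sum_D\pi\,qF=\mathbb P(X_t\in D,\ I_t=1)\le\mu(D)=a\,\pi(D).$$
It follows that
$$W=\frac{1+qF}{1+a}$$
satisfies the hypothesis of Corollary 8 on $K=A$. Apply that corollary with $f=\gamma(F)$, divide by $a$, and use Lemma 11. This gives
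$$\mathbb E\big[\omega_t\log W(X_t)\big]=\mathbb E_\pi\big[\gamma(F)\log W\big]\le\frac n\kappa(V_t-V_{t+1}).$$
Since $0\le q\le1$, concavity of the logarithm gives
$$\log W\ge q\log(1+F)-a\ge q\,(\lambda(F)-2)-a.$$
Evaluate this at $X_t$, multiply by $\omega_t$, and take expectations. Because $\omega_t$ is a function of $X_t$, the right side becomes $\mathbb EI_t-\mathbb E[(2I_t+a)\omega_t]$. ∎

### 4.3 A constant fraction of the mass reaches bounded density

Put
$$T=\Big\lceil\frac{16nL}{\kappa a}\Big\rceil,\qquad t_1=t_0+T,$$
and define the events
$$\mathcal W_t=\{F_s(X_s)\le\mathrm e^{24}\text{ for some }s\le t\}.$$

**Lemma 13.** $\mathbb P(\mathcal W_{t_1})\ge1/64$.

*Proof.* Sums and maxima over $t$ run over $t_0\le t<t_1$. Let
$$N=\sum_t\mathbf 1\{Y_t\in A\},\qquad\omega^*=\max_t\omega_t.$$
By stationarity, $\mathbb EN=aT$. The spectral gap of the uncensored chain gives
$$\operatorname{Cov}\big(\mathbf 1_A(Y_s),\mathbf 1_A(Y_t)\big)\le a\Big(1-\frac\kappa{8n}\Big)^{|t-s|}.$$
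Therefore
$$\operatorname{Var}N\le\frac{16n}\kappa\,aT\le(aT)^2,\qquad\text{so}\qquad\|N\|_2\le\sqrt2\,aT.$$

On $\mathcal C$ we have $\sum_tI_t=N$. By Cauchy–Schwarz,
$$\sum_t\mathbb EI_t\ge aT-\|N\|_2\sqrt{\mathbb P(\mathcal C^c)}\ge\frac{aT}2.$$
Summing Lemma 12 over $t$ and using (4), we obtain
$$\mathbb E\big[(2N+aT)\,\omega^*\big]\ge\frac{aT}2-\frac{2nL}\kappa\ge\frac{3aT}8.$$

Outside $\mathcal W_{t_1}$ we have $\omega^*\le1/24$, and $\omega^*\le1/2$ always. Since $\|2N+aT\|_2\le4aT$, a second application of Cauchy–Schwarz gives
$$\mathbb E\big[(2N+aT)\,\omega^*\big]\le\frac{3aT}{24}+2aT\sqrt{\mathbb P(\mathcal W_{t_1})}.$$
The last two displays imply $\sqrt{\mathbb P(\mathcal W_{t_1})}\ge1/8$. ∎

### 4.4 Proof of Theorem 2

Let
$$G_t(x)=\frac{\mathbb P(X_t=x,\ \mathcal W_t)}{\pi(x)},\qquad G_{-1}=0.$$
By the Markov property and reversibility,
$$G_t(x)=\begin{cases}F_t(x)&\text{if }F_t(x)\le\mathrm e^{24},\\(PG_{t-1})(x)&\text{otherwise.}\end{cases}$$
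Induction gives $0\le G_t\le\mathrm e^{24}$. Put $G=G_{t_1}$. Then $G\le F_{t_1}$, and $\mathbb E_\pi G\ge1/64$ by Lemma 13.

Let $s=\lceil240n/(\kappa a)\rceil$ and $\tau=t_1+s$. By Lemma 10 and the positive semidefiniteness of $P$,
$$\|P^sG-\mathbb E_\pi G\|_{L^2(\pi)}\le\mathrm e^{-30}\,\mathrm e^{24}<\frac1{256}.$$
Since $F_\tau\ge P^sG$, it follows that
$$\mathbb E_\pi\Big(\frac1{64}-F_\tau\Big)_+\le\frac1{256}.$$

The time $\tau$ does not depend on the starting point. So the densities $F_\tau,F'_\tau$ from any two starting points satisfy
$$\mathbb E_\pi\min(F_\tau,F'_\tau)\ge\frac1{64}-\frac2{256}=\frac1{128}.$$
Equivalently,
$$\max_{x,x'\in A}\|P^\tau(x,\cdot)-P^\tau(x',\cdot)\|_{\rm TV}\le1-\frac1{128}.$$
The left side is submultiplicative in time and bounds the worst-case distance to $\pi$ [LP, §4.4]. Hence $t_{\rm mix}\le\lceil128\log4\rceil\,\tau$.

Finally, $1-\rho\ge\kappa$ and $\log(8n)\le3L$, so
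$$\tau=t_0+T+s=O\Big(\frac{nL}{\kappa a}\Big).$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. Remaining questions

The examples after Theorem 1 treat the dependence on $n$ and on $a$ separately. We do not show that a single family attains the product $a^{-1}n\log n$ with $a\to0$. We also do not know whether Theorems 2 and 3 extend, for ferromagnetic Ising models, from $\Delta\tanh\beta<1$ to the full tree-uniqueness range $(\Delta-1)\tanh\beta<1$.
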